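# Singular terminal values for integro-differential equations: the sharp threshold, the blow-up set, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal solution $u$ of a semilinear integro-differential equation with absorption $h(u)$ and terminal value $g$ equal to $+\infty$ on a closed set $S$. For $h(y)=y^{1+q}$, Popier proved that $u$ attains $g$ when $q>2$, under geometric conditions on $S$ and on the jumps. We remove these conditions and find the exact threshold: in the presence of jumps, every $g$ is attained if and only if $\int^\infty y\,dy/h(y)<\infty$. For powers this means $q>1$. When the integral diverges, we determine the set where the terminal condition fails, for invertible jumps, regular closed $S$ and $g$ of polynomial growth. We also show that $u$ can be discontinuous before the terminal time, which answers a question of Popier. For concave generators we prove continuity and uniqueness under a blow-up condition on $g$ with optimal exponent.

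## 1. Setting and results

### 1.1 The problem

We work in the framework of [P]. Let $\lambda$ be a measure on $E\subset\mathbb R^{d'}\setminus\{0\}$ with $\int(1\wedge|e|^2)\,d\lambda<\infty$. Let $X=X^{t,x}$ solve
$$dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s+\int_E\beta(X_{s-},e)\,\tilde N(ds,de),\qquad X_t=x,$$
where $\tilde N$ is a compensated Poisson measure with intensity $ds\,\lambda(de)$. Write $J_ex=x+\beta(x,e)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The equation is
$$\partial_tu+\mathcal Au+f(t,x,u,\sigma^{\top}\nabla u,\mathcal Bu)=0,\qquad u(T,\cdot)=g,\tag{1}$$
with
$$\mathcal A\varphi=b\cdot\nabla\varphi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\varphi)+\int[\varphi(J_ex)-\varphi(x)-\nabla\varphi\cdot\beta]\,d\lambda,$$
$$\mathcal B\varphi=\int[\varphi(J_ex)-\varphi(x)]\,\gamma(x,e)\,d\lambda .$$
The function $g:\mathbb R^d\to[0,\infty]$ is continuous, and $S=\{g=\infty\}$. We say that there are *no jumps* if $\beta(\cdot,e)\equiv0$ for $\lambda$-a.e. $e$.

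The following assumptions hold throughout. They are conditions (A), C1–C7 and C11–C13 of [P].

* $b$ and $\sigma$ are Lipschitz. For some $K\ge1$, both $\sup|\beta(\cdot,e)|$ and the Lipschitz constant of $\beta(\cdot,e)$ are at most $K(1\wedge|e|)$.
* $0\le\gamma(x,e)\le\vartheta(e)$ with $\vartheta\in L^2(\lambda)$, and $\gamma(\cdot,e)$ is Lipschitz with constant $C(1\wedge|e|^2)$.
* $f(t,x,y,p,j)$ is locally Lipschitz and one-sided Lipschitz (monotone) in $y$, uniformly in the other variables. It is $L$-Lipschitz in $p$ and in $j$, and nondecreasing in $j$. Also $f^0:=f(\cdot,\cdot,0,0,0)\ge0$.
* $f$ is continuous in $t$. For $|x|,|x'|,|y|\le R$, we have $|f(t,x,y,p,j)-f(t,x',y,p,j)|\le\varpi_R(|x-x'|(1+|p|))$ with $\varpi_R(0+)=0$.

The absorption is described by a function $h\in C^1[0,\infty)$ such that $h(1)=1$ and $h(y)/y^{1+q}$ is positive and nondecreasing on $(0,\infty)$, for some $q>0$. We always assume that, for some $\Lambda\ge1$ and $m\ge0$,
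$$f(t,x,y,0,0)\le H(x,y):=\Lambda\langle x\rangle^m-\Lambda^{-1}\langle x\rangle^{-m}h(y)\qquad(y\ge0).\tag{H+}$$
Conditions C8–C9 of [P] imply (H+) with $h(y)=y^{1+q}$. For lower bounds we also use the matching condition
$$f(t,x,y,0,0)-f^0(t,x)\ge-\Lambda'\,(y+h(y))\qquad(y\ge0),\tag{H−}$$
where $\Lambda'>0$ may depend on the bounded set in which $x$ varies. Put
$$I(h)=\int_1^\infty\frac{y\,dy}{h(y)} .$$

Let $f_n=f-f^0+f^0\wedge n$. Let $Y^n$ solve the backward SDE (BSDE) with generator $f_n$ and terminal value $g(X_T)\wedge n$. Then $Y^n_s=u_n(s,X_s)$ with $u_n$ bounded and continuous. The *minimal solution* of (1) is the increasing limit $u=\lim u_n$. The process $Y_s=u(s,X_s)$ is the minimal supersolution of the singular BSDE studied in [P].

We say that $u$ *attains $g$ at $x_0$* if $u(t,x)\to g(x_0)$ as $(t,x)\to(T,x_0)$ with $t<T$. Since $u\ge u_n$, one always has
$$\liminf_{(t,x)\to(T,x_0)}u(t,x)\ge g(x_0).\tag{2}$$

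### 1.2 Previous results

* **General jump diffusions.** Popier [P, Theorem 2] proves that $u$ attains $g$ under the following additional hypotheses (see also [P16] for the BSDE).
  * $\vartheta\in L^{\ell/(\ell-1)}(\lambda)$ for some $\ell>1$ with $2/q+2(1-1/\ell)<1$. This forces $q>2$.
  * $g(X_T)1_{\{X_T\notin S\}}$ is integrable.
  * Condition (D): $\partial S$ is compact and $C^2$, jumps from $S$ stay in $S$, and jumps from $\partial S$ land at least a fixed distance from $\partial S$.
* **No jumps.** For $f=-y|y|^q$, Popier [P06] treats $q>2$, and treats $q\le2$ under uniform ellipticity. Cacitti-Holland, Denis and Popier [CDP1] treat further generators by Malliavin calculus.
* **A Poisson model.** The same authors [CDP2] discovered, in a model driven by a Poisson process, that jumps can propagate the singularity, and that the quadratic generator is the borderline case there.
* **The fractional Laplacian.** This operator lies outside our setting. Chen and Véron [CV] study its initial traces in the sense of measures. The integral $I(h)$ appears in their Theorem D, and their Theorem G shows that singular sets can spread for small exponents.
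* **Continuity and uniqueness.** Continuity of $u$ for $t<T$ is obtained in [P] under ellipticity assumptions, and is stated there as an open question in general. Uniqueness results are known for $g\equiv\infty$ [GHS, GP] and for the heat operator [MV].

### 1.3 New results

**Theorem 1.** *Suppose that $I(h)<\infty$, or that there are no jumps. Then $u$ attains $g$ at every point. Consequently $Y_s\to g(X_T)$ a.s. as $s\uparrow T$.*

Thus all the additional hypotheses of [P, Theorem 2] can be replaced by the single condition $q>1$. The closed set $S$ is arbitrary, $g$ may grow arbitrarily fast, $\sigma$ may degenerate, and $\lambda$ may be infinite. The theorem also covers $h(y)=cy^2\log^\alpha(2+y)$ for $\alpha>1$.

For the divergent case define
$$O_0=\operatorname{int}S,\qquad O_{i+1}=O_i\cup\{x:\lambda\{e:J_ex\in O_i\}>0\},\qquad O=\bigcup_iO_i,\qquad S^*=\overline O .$$
So $O$ consists of the points from which $\operatorname{int}S$ can be reached by finitely many jumps. For a nonempty closed set $F$ put $d_F=\min\{1,\operatorname{dist}(\cdot,F)\}$.

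**Theorem 2.** *Suppose that $I(h)=\infty$ and that* (H−) *holds.*

*(i) For every $x_0\in O$, $u(t,x)\to\infty$ as $(t,x)\to(T,x_0)$.*

*(ii) Suppose in addition that:*

* *$S=\overline{\operatorname{int}S}\ne\emptyset$;*
* *$g\le C(\langle x\rangle/d_S)^{m'}$ outside $S$, for some $C,m'\ge 0$;*
* *for some $c>0$ and $\lambda$-a.e. $e$, $|J_ex-J_ex'|\ge c|x-x'|$ for all $x,x'$.*

*Then the set of points at which $u$ does not attain $g$ is exactly $S^*\setminus S$. This set is empty if and only if $\lambda\{e:J_ex\in S\}=0$ for every $x\notin S$.*

For example, suppose that $\beta$ does not depend on $x$. Then the condition on $J_e$ holds, and $O=\operatorname{int}S-\Sigma$. Here $\Sigma$ is the set of finite sums, including $0$, of points in the support of the jump measure $\lambda\circ\beta^{-1}$.

**Corollary (exact threshold).** *Assume* (H−). *Then $u$ attains $g$ everywhere, for every continuous $g:\mathbb R^d\to[0,\infty]$, if and only if $I(h)<\infty$ or there are no jumps.*

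The next result strengthens the minimality statement [P, Theorem 1] to uniqueness. It needs no ellipticity and no regularity of $S$.

**Theorem 3.** *Let $h(y)=y^{1+q}$ and $S\neq\emptyset$. Suppose that $q>1$ or that there are no jumps. Assume that:*

* *$b,\sigma,f^0$ are bounded, and* (H−) *holds with one constant $\Lambda'$ on $\mathbb R^d$;*
* *on $\{y\ge0\}$, $f$ is concave in $(y,p,j)$, and $f(t,x,y,p,j)\le f(t,x,0,p,j)-ay^{1+q}$ for a constant $a>0$;*
* *for some $c,r_0>0$,*
$$g(x)\ge c\operatorname{dist}(x,S)^{-2/q}\quad\text{whenever }\operatorname{dist}(x,S)\le r_0.\tag{3}$$

*Then $u$ is continuous on $[0,T)\times\mathbb R^d$. It is the only nonnegative continuous viscosity solution of* (1) *that is bounded on each strip $[0,T-\varepsilon]\times\mathbb R^d$ and attains $g$ everywhere.*

This covers the portfolio liquidation generator $-a(t,x)y|y|^q+f^0(t,x)$, with $a(t,x)$ between two positive constants and $f^0$ bounded.

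**Theorem 4.** *Let $q>0$, $f=-y|y|^q$ and $\lambda=0$. In each of the following classes there is an example, with $b=0$ and constant $\sigma$, in which $u$ is discontinuous in $[0,T)\times\mathbb R^d$.*

*(a) $d=2$, $S$ is compact with $C^\infty$ boundary, and conditions* (A)–(D) *of* [P] *hold.*

*(b) All hypotheses of Theorem 3 hold, except that the exponent $2/q$ in* (3) *is replaced by any prescribed $\alpha\in(0,2/q)$.*

Part (a) answers the continuity question of [P] in the negative. Part (b) shows that the exponent in (3) is optimal.

The upper bounds below use barriers of Keller–Osserman type. The main point is to absorb the large jumps into the time derivative of the barrier, which is possible when $I(h)<\infty$. The last step in the proof of Theorem 3 adapts a convexity argument of Marcus and Véron [MV98].

## 2. Two barrier lemmas

### 2.1 Preliminaries

The function $h$ is increasing, and
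$$h(ky)\ge k^{1+q}h(y)\ \ (k\ge1),\qquad h(ky)\le k^{1+q}h(y)\ \ (0\le k\le1),\qquad h(y)\ge y^{1+q}-1.\tag{4}$$
Define $\Phi$ on $(0,\infty)$ by $\int_{\Phi(\tau)}^\infty dy/h(y)=\tau$. Then $\Phi$ is $C^2$, $\Phi'=-h(\Phi)$ and $\Phi(0+)=\infty$. The substitution $y=\Phi(\tau)$ gives
$$\int_0^T\Phi(\tau)\,d\tau<\infty\iff I(h)<\infty.\tag{5}$$

We reverse time and write $\tau=T-t$, $v(\tau,x)=u(T-\tau,x)$ and $v_n(\tau,x)=u_n(T-\tau,x)$. A *bounded solution* is a function $z(\tau,x)=Y^{T-\tau,x}_{T-\tau}$, where $Y$ solves the BSDE with some generator $f_n$ and terminal value $\chi(X_T)$, with $\chi\ge0$ bounded and continuous. Each $v_n$ is a bounded solution.

We use the standard theory for bounded data. The BSDE has a unique solution, and it satisfies the comparison theorem and the $L^2$ stability estimate [KP]. A bounded solution $z$ is nonnegative, bounded and continuous, with $z(0,\cdot)=\chi$. It is the unique bounded continuous viscosity solution of its equation ([BBP, Theorems 3.4 and 3.5], [P, Proposition 1]).

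We use the viscosity property in the following equivalent form ([BBP, Lemma 3.3], [BI, Proposition 1], [P, Section 1.3]).

**(V)** Let $0<\tau<T$ and $0<\delta\le1$. Let $\varphi$ be $C^2$ on a neighbourhood of $\{\tau\}\times\overline B(x,K\delta)$, and suppose that $z-\varphi$ attains its maximum over that neighbourhood at $(\tau,x)$. Put
$$\Delta(e)=\begin{cases}\varphi(\tau,J_ex)-\varphi(\tau,x),&|e|\le\delta,\\ z(\tau,J_ex)-z(\tau,x),&|e|>\delta.\end{cases}$$
Then, at $(\tau,x)$,
$$\partial_\tau\varphi\le b\cdot\nabla\varphi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\varphi)+\int(\Delta-\nabla\varphi\cdot\beta)\,d\lambda+f_n\Big(T-\tau,x,z,\sigma^\top\nabla\varphi,\int\Delta\gamma\,d\lambda\Big).$$
At a minimum the reverse inequality holds.

### 2.2 Upper barriers

Put $\omega(x)=1+|b(x)|+|\sigma(x)|^2$, so that $\omega\le C\langle x\rangle^2$.

**Lemma 1.** *There is a constant $C_*$, depending only on $K,L,\lambda,\vartheta$ and the dimensions, with the following property.*

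*Let $z$ be a bounded solution and $G\subset\mathbb R^d$ an open set. Let $w:[0,T]\times G\to[0,\infty]$ be continuous, and finite and $C^2$ for $0<\tau<T$. Set $w=\infty$ outside $G$. Assume that $w(0,\cdot)\ge z(0,\cdot)$, and that $w>\sup z$ for $x$ outside some compact subset of $G$.*

*Assume that for each $(\tau,x)\in(0,T)\times G$ there are $\ell\in(0,1]$ and $N\ge0$ such that:*

1. *$\overline B(x,\ell)\subset G$, and $\ell|\nabla w|+\ell^2|D^2w|\le N$ on $\{\tau\}\times\overline B(x,\ell)$;*
2. *$\min(z,w)(\tau,J_ex)\le N$ for $\lambda$-a.e. $e$;*
3. *$\partial_\tau w(\tau,x)\ge C_*\,\omega(x)N\ell^{-2}+H(x,w(\tau,x))$.*

*Then $z\le w$.*

*Proof.* Suppose not. For small $\varepsilon>0$ put $\varphi=w+\varepsilon/(T-\tau)$. Then $z-\varphi$ has a positive maximum over $[0,T)\times G$, at a point $(\tau,x)$ with $\tau>0$. Apply (V) there with $\delta=\ell/K$.

If $|e|\le\delta$, then $|\beta|\le\ell$. Condition 1 and Taylor's formula give $|\Delta|\le N|\beta|/\ell$ and $|\Delta-\nabla w\cdot\beta|\le N|\beta|^2/\ell^2$.

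If $|e|>\delta$, then $\Delta\le z(\tau,J_ex)$ because $z\ge0$. By maximality, also $\Delta\le w(\tau,J_ex)-w(\tau,x)\le w(\tau,J_ex)$. Hence $\Delta\le N$ by condition 2. In this range $1\le K(1\wedge|e|)/\ell$.

In both cases, therefore,
$$\Delta\le KN\ell^{-1}(1\wedge|e|),\qquad\Delta-\nabla w\cdot\beta\le2K^2N\ell^{-2}(1\wedge|e|^2).$$
We have $f_n(t,x,y,p,j)\le H(x,y)+L|p|+Lj^+$ for $y\ge 0$, and $\int(1\wedge|e|)\vartheta\,d\lambda<\infty$. So (V) gives, for a suitable $C_*$,
$$\partial_\tau w<\partial_\tau\varphi\le C_*\,\omega(x)N\ell^{-2}+H(x,z(\tau,x)).$$
Since $z>w$ at this point and $H$ decreases in $y$, this contradicts condition 3. ∎

**Lemma 2.** *Let $M=\max\{m,(m+2)/q\}$. There is a constant $A$ such that every bounded solution satisfies $z\le A\langle x\rangle^M\Phi(\tau)$. If $b,\sigma$ are bounded and $m=0$, one can arrange $z\le A\Phi(\tau)$.*

*Proof.* Take $G=\mathbb R^d$ and $w=\Pi(x)\Phi(\tau)$, where $\Pi=A\langle x\rangle^M$ and $A\ge1$. Since $|\beta|\le K$, conditions 1 and 2 of Lemma 1 hold with $\ell=1$ and $N=Cw(\tau,x)$, where $C$ does not depend on $A$. Condition 3 then follows from
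$$\Lambda^{-1}\langle x\rangle^{-m}h(\Pi\Phi)\ge\Pi h(\Phi)+C\langle x\rangle^2\Pi\Phi+\Lambda\langle x\rangle^m .$$
By (4), the left side is at least $\Lambda^{-1}A^q\langle x\rangle^2\Pi h(\Phi)$. Since $1+\Phi\le Ch(\Phi)$ on $(0,T]$, the right side is at most $C'\langle x\rangle^2\Pi h(\Phi)$. So the inequality holds for large $A$.

If $\omega$ is bounded and $m=0$, the same computation works with $\Pi=A\langle x-x_0\rangle$ and without the factor $\langle x\rangle^2$. The constant $A$ does not depend on $x_0$. Evaluate the resulting bound at $x=x_0$. ∎

### 2.3 Lower barriers

Assume (H−). Fix $x_0$, and let $\Lambda'$ be the constant in (H−) for $B(x_0,1)$. Put $Q(x)=|x-x_0|^2$ and choose $C_0>0$ with
$$\mathcal AQ+L|\sigma^\top\nabla Q|+L\int|Q(J_ex)-Q(x)|\,\vartheta\,d\lambda\le C_0\quad\text{on }B(x_0,1).$$
If $b,\sigma$ are bounded, $C_0$ can be chosen independent of $x_0$. For $0<r\le1$ define
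$$\zeta(\tau,x)=\Big(1-\frac{C_0\tau+Q(x)}{r^2}\Big)_+^3 .$$
This function is $C^2$. For $\tau\ge0$ it takes values in $[0,1]$ and vanishes outside $B(x_0,r)$.

**Lemma 3.** *Let $z$ be a bounded solution, $0\le\tau_0<\tau_1\le T$ and $0<\delta\le1$. Let $E_0\subset\{|e|>\delta\}$ be a measurable set, possibly empty, such that $J_ex\notin B(x_0,r)$ for all $e\in E_0$ and $x\in B(x_0,r)$. Let $\mu\ge0$ be $C^2$ on $[\tau_0,\tau_1]$ with*
$$\mu'+\Lambda'(\mu+h(\mu))\le\int_{E_0}z(\tau,J_ex)\,d\lambda\qquad(\tau_0<\tau<\tau_1,\ x\in B(x_0,r)).\tag{6}$$
*If $z\ge\mu\zeta$ at time $\tau_0$, then $z\ge\mu\zeta$ on $[\tau_0,\tau_1]\times\mathbb R^d$.*

*Proof.* Suppose not. Put $w=\mu\zeta$ and $\varphi=w-\varepsilon/(\tau_1-\tau)$ with $\varepsilon>0$ small. Then $z-\varphi$ has a negative minimum at a point $(\tau,x)$ with $\tau_0<\tau<\tau_1$. There $0\le z<w$, so $x\in B(x_0,r)$.

Put $\Gamma=3\mu\zeta^{2/3}r^{-2}$ at this point. By convexity of $s\mapsto s_+^3$,
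$$\partial_\tau w=\mu'\zeta-\Gamma C_0,\qquad\nabla w=-\Gamma\nabla Q,\qquad D^2w\ge-\Gamma D^2Q,$$
$$w(\tau,y)-w(\tau,x)\ge-\Gamma\,(Q(y)-Q(x))\quad\text{for all }y.$$
The increment in (V) satisfies
$$\Delta(e)\ge w(\tau,J_ex)-w(\tau,x)+1_{E_0}(e)\,z(\tau,J_ex).$$
Outside $E_0$ this follows from minimality. On $E_0$ it follows from $w(\tau,J_ex)=0$ and $z(\tau,x)<w(\tau,x)$.

Also $f_n(t,x,y,p,j)\ge-\Lambda'(y+h(y))-L|p|-Lj^-$ for $y\ge0$. So (V) and the choice of $C_0$ give
$$\mu'\zeta-\Gamma C_0>-\Gamma C_0+\int_{E_0}z(\tau,J_ex)\,d\lambda-\Lambda'(w+h(w)).$$
By (4), $w+h(w)\le\zeta(\mu+h(\mu))$. Hence $\zeta\,[\mu'+\Lambda'(\mu+h(\mu))]$ exceeds the nonnegative right side of (6). This is impossible because $0\le\zeta\le1$. ∎

Let $k_0=\min\{1,\Lambda'^{-1/q}\}$ and $\eta>0$. By (4), the function $\mu=k_0\exp(-\Lambda'\tau)\Phi(\tau+\eta)$ satisfies (6) with $E_0=\emptyset$, and $\mu\le\Phi(\eta)$. With $c_0=k_0\exp(-\Lambda'T)$, Lemma 3 gives
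$$z(\tau_0,\cdot)\ge\Phi(\eta)\zeta(\tau_0,\cdot)\quad\Longrightarrow\quad z(\tau,\cdot)\ge c_0\Phi(\tau+\eta)\zeta(\tau,\cdot)\ \text{ for }\tau_0\le\tau\le T.\tag{7}$$

## 3. Proof of Theorem 1

The following proposition will also be used for Theorem 2.

**Proposition 4.** *Let $F\supset S$ be a nonempty closed set, and suppose that $g\le C(\langle x\rangle/d_F)^{m'}$ on $G=\mathbb R^d\setminus F$. Assume one of the following:*

*(a) $I(h)<\infty$;*

*(b) for some $c>0$ and $\lambda$-a.e. $e$, $d_F(J_ex)\ge c\,d_F(x)$ for all $x\in G$.*

*Then $u$ attains $g$ at every point of $G$.*

*Proof.* Put $\Psi=\Phi$ in case (a) and $\Psi=0$ in case (b). By (5), $\Psi\in L^1(0,T)$.

Let $\tilde\rho$ be Stein's regularized distance to $F$ [S, Ch. VI, Theorem 2]. A constant multiple $\rho$ of $\tilde\rho/(1+\tilde\rho)$ is smooth on $G$ and satisfies
$$C^{-1}d_F\le\rho\le d_F,\qquad|\nabla\rho|\le C,\qquad|D^2\rho|\le C/d_F .$$
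Put $R=\langle x\rangle/\rho\ge\langle x\rangle$ and $V=R^\kappa$, where
$$\kappa>m',\qquad\kappa\ge M+2,\qquad\kappa q\ge m+3.$$
The sublevel sets of $V$ are compact subsets of $G$. For $x\in G$ and $\ell=d_F(x)/2$,
$$\ell|\nabla V|+\ell^2|D^2V|\le CV(x)\ \text{ on }\overline B(x,\ell),\qquad\omega(x)\ell^{-2}\le CR(x)^2.\tag{8}$$

Fix $x_0\in G$ and $\eta>0$. Since $\kappa>m'$, the continuous function $(g-\eta V)^+$ has compact support in $G$. So there is $\psi\in C_c^\infty(\mathbb R^d)$ with
$$\psi\ge0,\qquad g\le\psi+\eta V\ \text{ on }G,\qquad\psi(x_0)\le g(x_0)+\eta.$$
We apply Lemma 1 to $z=v_n$ and
$$w(\tau,x)=\psi(x)+\mu(\tau)V(x),$$
where $\mu$ is an increasing function with $\mu(0)=\eta$, chosen below.

In case (a), Lemma 2 gives $z(\tau,J_ex)\le C\Psi(\tau)\langle x\rangle^M$. In case (b), $w(\tau,J_ex)\le\|\psi\|_\infty+C\mu V(x)$. Together with (8), this shows that conditions 1 and 2 hold with
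$$N=C\big(\mu V(x)+\Psi\langle x\rangle^M\big)+C_\psi .$$
By (4) and the choice of $\kappa$,
$$\langle x\rangle^{-m}h(w)\ge\langle x\rangle^{-m}(\mu V)^{1+q}-1\ge\eta^qR^3\mu V-1.$$
Since $R^2\langle x\rangle^M\le V$, the right side of condition 3 is at most
$$\big(C_1R^2-\Lambda^{-1}\eta^qR^3\big)\mu V+C_2(1+\Psi)V\le\big(C_3\mu+C_2(1+\Psi)\big)V,$$
where $C_3=\sup_{s\ge0}(C_1s^2-\Lambda^{-1}\eta^qs^3)<\infty$. The constants do not depend on $n$ or $\mu$.

Let $\mu$ solve
$$\mu'=C_3\mu+C_2(1+\Psi),\qquad\mu(0)=\eta .$$
Because $\Psi$ is integrable, $\mu$ is continuous on $[0,T]$. It is $C^2$ on $(0,T)$. Lemma 1 gives $v_n\le w$ for all $n$, hence $v\le w$. Therefore
$$\limsup_{(\tau,x)\to(0,x_0)}v(\tau,x)\le g(x_0)+\eta+\eta V(x_0).$$
Let $\eta\to0$ and use (2). ∎

*Proof of Theorem 1.* At points of $S$, use (2). If $x_0\notin S$, let $G$ be a small open ball around $x_0$ on which $g$ is bounded, and let $F=\mathbb R^d\setminus G$. Proposition 4 applies: case (a) if $I(h)<\infty$, and case (b) if there are no jumps.

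Finally, $Y_s=u(s,X_s)$, and $X_s\to X_T$ a.s. as $s\uparrow T$. ∎

**Remark.** The same construction defines $u$ for Borel $g\ge0$, and $u$ is monotone in $g$. Squeezing $g$ between continuous $[0,\infty]$-valued functions shows that, under the hypothesis of Theorem 1, $u$ attains $g$ at every continuity point of $g$. This applies, for instance, to $g=\infty\cdot1_S$.

## 4. Proof of Theorem 2 and the Corollary

### Part (i)

Each $O_i$ is open, by induction and Fatou's lemma. Call $x_0$ *saturated* if $v\ge c\,\Phi(\tau)$ on $(0,\tau']\times B(x_0,r')$ for some $c,\tau',r'>0$. We prove by induction that every point of $O_i$ is saturated, which implies (i).

It suffices to find $r\in(0,1]$ such that
$$v(\tau,\cdot)\ge c_0\Phi(\tau+\eta)\zeta(\tau,\cdot)\qquad\text{for all }\eta>0,\ 0<\tau\le T.\tag{9}$$
Indeed, we can then let $\eta\to0$ and use that $\zeta\ge1/8$ near $(0,x_0)$.

If $x_0\in O_0$, choose $r$ with $B(x_0,r)\subset S$. Then (7), with $\tau_0=0$ and $z=v_n$ for $n\ge\Phi(\eta)$, gives (9).

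Now let $x_0\in O_{i+1}\setminus O_i$. By the induction hypothesis, $O_i$ is covered by countably many balls $B(y,\varrho)$ such that $B(y,3\varrho)\subset O_i$ and $v\ge c_y\Phi$ on $(0,\tau_y]\times B(y,3\varrho)$. For one of these balls and some $\delta\in(0,1]$, the set
$$E_0=\{e:|e|>\delta,\ J_ex_0\in B(y,\varrho)\}$$
has positive finite measure.

Put $r=\min\{1,\varrho/(1+K)\}$. For $e\in E_0$, the map $J_e$ sends $B(x_0,r)$ into $B(y,2\varrho)$. The latter ball is disjoint from $B(x_0,r)$, because $|x_0-y|\ge3\varrho$.

Put $c_1=c_y\lambda(E_0)/4$, fix $\eta>0$, and let $\mu_1=\Phi(\eta)$. Take any $\tau_1\in(0,\tau_y)$ so small that
$$\Lambda'(\mu_1+h(\mu_1))\le c_1\Phi(\tau_1).$$
Since $I(h)=\infty$, (5) provides $\tau_0\in(0,\tau_1)$ with $c_1\int_{\tau_0}^{\tau_1}\Phi=\mu_1$.

The continuous functions $v_n$ increase to $v$. By compactness, for all large $n$ we have $v_n\ge c_y\Phi/2$ on $[\tau_0,\tau_1]\times\overline B(y,2\varrho)$. For such $n$, the function $\mu(\tau)=c_1\int_{\tau_0}^\tau\Phi$ satisfies
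$$\mu'+\Lambda'(\mu+h(\mu))\le2c_1\Phi(\tau)\le\int_{E_0}v_n(\tau,J_ex)\,d\lambda$$
on $[\tau_0,\tau_1]\times B(x_0,r)$.

Since $\mu(\tau_0)=0$, Lemma 3 gives $v_n(\tau_1,\cdot)\ge\Phi(\eta)\zeta(\tau_1,\cdot)$. By (7), the inequality in (9) holds for $\tau\ge\tau_1$. As $\tau_1$ can be arbitrarily small, (9) follows. ∎

### Part (ii)

Since $S=\overline{O_0}$, we have $S\subset S^*$. Put $G=\mathbb R^d\setminus S^*$.

Each $J_e$ is onto, by Brouwer's theorem applied to $x\mapsto y-\beta(x,e)$ on $\overline B(y,K)$. Hence, for a.e. $e$, $J_e$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$.

For each $x\in G$ we have $\lambda\{e:J_ex\in O\}=0$, since otherwise $x\in O$. Apply this to a countable dense subset of $G$. As $O$ is open and $J_e$ is continuous, $J_e(G)\cap O=\emptyset$ for a.e. $e$. The set $J_e(G)$ is open, so it also misses $\overline O=S^*$. Thus
$$J_e^{-1}(S^*)\subset S^*\quad\text{for a.e. }e.\tag{10}$$
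For such $e$ and every $y\in S^*$,
$$|J_ex-y|\ge c\,|x-J_e^{-1}y|\ge c\operatorname{dist}(x,S^*).$$
So $F=S^*$ satisfies condition (b) of Proposition 4. The growth condition there holds because $d_{S^*}\le d_S$. Hence $u$ attains $g$ on $G$, and by (2) also on $S$.

A point $x_0\in S^*\setminus S$ is a limit of points of $O$. Part (i) gives $\limsup_{(t,x)\to(T,x_0)}u=\infty>g(x_0)$. This identifies the set where $g$ is not attained.

If $S^*=S$, then (10) gives $\lambda\{e:J_ex\in S\}=0$ for $x\notin S$. Conversely, this last condition gives $O_i\subset S$ for all $i$ by induction, so $S^*=S$. ∎

### Proof of the Corollary

Sufficiency is Theorem 1. Suppose that $I(h)=\infty$ and that there are jumps. Since $\beta$ is continuous in $x$, there is $x_0$ with $\lambda\{e:J_ex_0\ne x_0\}>0$. So there is an open ball $B$ with $x_0\notin\overline B$ and $\lambda\{e:J_ex_0\in B\}>0$. For any $g$ with $S=\overline B$ we have $x_0\in O\setminus S$, and Theorem 2(i) shows that $g$ is not attained at $x_0$. ∎

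## 5. Proof of Theorem 3

Here $\Phi(\tau)=(q\tau)^{-1/q}$, and (H+) holds with $m=0$. By Lemma 2, $u$ is bounded on each strip $[0,T-\varepsilon]\times\mathbb R^d$. By Theorem 1, $u$ attains $g$ everywhere.

### Step 0. The solution operators

For bounded Borel $\chi\ge0$ and $t\le s\le T$, let $P_{t,s}\chi(x)$ be the value at time $t$ of the BSDE on $[t,s]$ with generator $f$ and terminal value $\chi(X^{t,x}_s)$. Define $\hat P_{t,s}$ in the same way for the generator
$$\hat f(y,p,j)=-ay|y|^q+L|p|+Lj^+ .$$
This generator satisfies the standing assumptions with $m=0$, and $\hat P_{t,s}0=0$. Both operators are monotone, and both are continuous under bounded pointwise convergence.

For $y,y'\ge0$, concavity in $y$ gives, with $(t,x)$ omitted,
$$f(y+y',p,j)-f(y,p,j)\le f(y',p,j)-f(0,p,j)\le-a\,y'^{\,1+q}.$$
Hence $f(y+y',p+p',j+j')\le f(y,p,j)+\hat f(y',p',j')$. Apply the comparison theorem to sums and to convex combinations of BSDE solutions. This gives
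$$P_{t,s}(\chi+\chi')\le P_{t,s}\chi+\hat P_{t,s}\chi',\qquad P_{t,s}\text{ is concave}.\tag{11}$$
For large $n$ we have $f_n=f$, so $u_n(t)=P_{t,s}u_n(s)$. In the limit,
$$u(t)=P_{t,s}u(s)\qquad(t\le s<T).\tag{12}$$

Suppose that $\chi_s\ge0$ are uniformly bounded Borel functions, and that $\chi_s(y)\to\chi(x)$ as $(s,y)\to(T,x)$, for every $x$. Then, pointwise as $s\uparrow T$,
$$P_{t,s}\chi_s\to P_{t,T}\chi,\qquad\hat P_{t,s}\chi_s\to\hat P_{t,T}\chi.\tag{13}$$
To see this, let $Y'$ solve the BSDE with terminal value $\chi(X_T)$. Both $Y'_s$ and $\chi_s(X_s)$ tend to $\chi(X_T)$ a.s. and boundedly. Now use the $L^2$ stability estimate on $[t,s]$.

Let $\tilde u\ge0$ be Borel, bounded on each strip, and attain $g$ everywhere. Applying (13) to $\chi_s=\tilde u(s)\wedge n$ and letting $n\to\infty$ gives
$$\liminf_{s\uparrow T}P_{t,s}\tilde u(s)\ge u(t).\tag{14}$$

### Step 1. A local upper bound

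*Let $z$ be a bounded solution for $\hat f$ with $z(0,\cdot)\le1$ on $B(x_0,r)$, where $r\le1$. Then*
$$z(\tau,x_0)\le C(\tau+r^2)^{-1/q},\tag{15}$$
*with $C$ independent of $z$, $x_0$ and $r$.*

For $\tau\ge r^2$ this follows from Lemma 2. For the remaining range we use Lemma 1 with $G=B(x_0,r)$ and
$$\rho=1-\frac{|x-x_0|^2}{r^2},\qquad V=\rho^{-\max\{2,\,2/q\}},\qquad w=\mu(\tau)V,\qquad\ell=\frac{r\rho(x)}8 .$$
Put $\Psi=\Phi$ if $q>1$, and $\Psi=0$ otherwise; in the latter case there are no jumps.

On $\overline B(x,\ell)$ we have $|\rho-\rho(x)|\le\frac38\rho(x)$. With Lemma 2, this shows that conditions 1 and 2 hold with $N=C(\mu V(x)+\Psi)$. Since $V^q\ge\rho^{-2}$, the right side of condition 3 is at most
$$C_1r^{-2}\rho^{-2}(\mu V+\Psi)+\Lambda-\Lambda^{-1}\mu^q\rho^{-2}\mu V.$$
Choose $C_2\ge1$ with $C_2^q\ge\Lambda(C_1+\Lambda)$. If $\mu\ge C_2r^{-2/q}$, this expression is at most $C_1r^{-2}\Psi V$. So Lemma 1 applies with
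$$\mu(\tau)=C_2r^{-2/q}+C_1r^{-2}\int_0^\tau\Psi .$$
For $\tau\le r^2$ we get $z(\tau,x_0)\le\mu(\tau)\le Cr^{-2/q}$. This proves (15).

### Step 2. A matching lower bound

*For all $0<\tau\le T$ and all $x_0$,*
$$(\tau+d_S(x_0)^2)^{-1/q}\le C\,(1+v(\tau,x_0)).\tag{16}$$

We may assume that $\tau+d_S(x_0)^2$ is smaller than a fixed constant, since otherwise the left side is bounded. Put $r=(2C_0\tau)^{1/2}$. Then we may assume that $d_S(x_0)+r<\min\{1,r_0\}$.

By (3), on $B(x_0,r)$ we have
$$g\ge c\,(d_S(x_0)+r)^{-2/q}=\Phi(\eta)$$
for some $\eta\le C(\tau+d_S(x_0)^2)$. Apply (7) to $v_n$ with $n$ large and $\tau_0=0$. Since $\zeta(\tau,x_0)=1/8$, we get $v(\tau,x_0)\ge c_0\Phi(\tau+\eta)/8$. The constants $c_0$ and $C_0$ do not depend on $x_0$, so (16) follows.

### Step 3. Comparison

*Let $\bar u\ge u$ be Borel, bounded on each strip, and attain $g$ everywhere. Suppose that $\bar u(t)\le P_{t,s}\bar u(s)$ for $t<s<T$. Then $\bar u=u$.*

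Put $D=\bar u-u$. By (11) and (12), $D(t)\le\hat P_{t,s}D(s)$.

Let $x_0\notin S$ and $r=d_S(x_0)/2$. Both functions attain $g$, so $D(s,\cdot)\to0$ uniformly on the compact set $\overline B(x_0,3r/2)$ as $s\uparrow T$. For $s$ near $T$ there is therefore a bounded continuous $\chi\ge D(s)$ with $\chi=1$ on $B(x_0,r)$. Applying (15) and letting $s\uparrow T$, we obtain
$$D(t,x_0)\le C\,(T-t+d_S(x_0)^2)^{-1/q}.$$
For $x_0\in S$ the same bound follows from Lemma 2, with $\chi$ constant. By (16), there is $k>0$ such that $D\le k(1+u)$ everywhere.

Put $\theta=1/(2k)$ and $\tilde u=u-\theta D$. Then $\tilde u\ge(u-1)/2$. This inequality shows that $\tilde u$ attains $g$ on $S$. It also attains $g$ off $S$, where $D\to0$. Consequently $\tilde u^+$ attains $g$ everywhere, while $\tilde u^-$ is bounded by $1/2$ and has terminal limit $0$.

We have the identity
$$u+\frac{\tilde u^-}{1+\theta}=\frac{\tilde u^++\theta\bar u}{1+\theta}.$$
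Apply $P_{t,s}$ to it at time $s$, and use (11), (12) and monotonicity:
$$u(t)+\hat P_{t,s}\tilde u^-(s)\ge\frac{P_{t,s}\tilde u^+(s)+\theta\,\bar u(t)}{1+\theta}.$$
Let $s\uparrow T$. By (13) and (14), $u(t)\ge(u(t)+\theta\bar u(t))/(1+\theta)$. Hence $\bar u\le u$.

### Step 4. Conclusion

Let $u^*$ be the upper semicontinuous envelope of $u$ on $[0,T)\times\mathbb R^d$. It is bounded on each strip, and it attains $g$ because $u$ does.

Let $\chi\ge u^*(s)$ be bounded and continuous. By (12), $u(t)\le P_{t,s}\chi$. The right side is continuous in $(t,x)$, so $u^*(t)\le P_{t,s}\chi$ for $t<s$. Letting $\chi$ decrease to $u^*(s)$ gives $u^*(t)\le P_{t,s}u^*(s)$. By Step 3, $u^*=u$. Since $u=\sup u_n$ is also lower semicontinuous, it is continuous. By (12), it is a viscosity solution.

Let $\bar u$ be another solution in the stated class. Uniqueness for bounded continuous data gives $\bar u(t)=P_{t,s}\bar u(s)$. Then $\bar u\ge u$ by (14), and $\bar u=u$ by Step 3. ∎

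## 6. Proof of Theorem 4

Write points of $\mathbb R^d$ as $(x',s)\in\mathbb R^N\times\mathbb R$. Let $X$ be a Brownian motion in $x'$ that leaves $s$ fixed. Let $p_\tau$ be the heat kernel of $\frac12\Delta$ on $\mathbb R^N$.

Fix $0<\theta<\min\{N,2/q\}$. Let $\mathcal C\subset\mathbb R^N$ be the product of $N$ copies of a self-similar Cantor set of dimension $1-\theta/N$, and let $\nu$ be its natural probability measure. For $r\le1$,
$$\nu(B(x',r))\le Cr^{N-\theta},\qquad|\{\operatorname{dist}(\cdot,\mathcal C)\le r\}|\le Cr^\theta.\tag{17}$$
Summing over dyadic annuli, the first bound gives $p_\tau*\nu\le C\tau^{-\theta/2}$.

**Lemma 5.** *Let $g_0:\mathbb R^d\to[0,\infty]$ be continuous, with $g_0(\cdot,0)\in L^1(\mathbb R^N)$. Suppose that for every $s\in(0,1)$, $g_0(\cdot,s)=\infty$ on a neighbourhood of $\mathcal C$. Fix $\tau\in(0,T)$. If $g=\varepsilon g_0$ with $\varepsilon>0$ small, then $v(\tau,\cdot)$ is discontinuous at the origin.*

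*Proof.* The problem decouples into the slices $s=\text{const}$. Since $f\le0$ for $y\ge0$,
$$v(\tau,0,0)\le\varepsilon\,\|p_\tau\|_\infty\,\|g_0(\cdot,0)\|_{L^1}.\tag{18}$$

Fix $s\in(0,1)$. Let $\chi$ be the convolution of $\nu$ with a mollifier, chosen so narrow that $g(\cdot,s)=\infty$ on the support of $\chi$. Let $z$ be the bounded solution on $\mathbb R^N$ with data $\chi$. By comparison, $z\le v(\cdot,\cdot,s)$ and
$$z(r,\cdot)\le p_r*\chi\le Cr^{-\theta/2}.$$
The Feynman–Kac formula gives
$$z(\tau,0)=\mathbb E\Big[\chi(W_\tau)\exp\Big(-\int_0^\tau z(\tau-r,W_r)^q\,dr\Big)\Big]\ge c_*\,(p_\tau*\chi)(0),$$
where $c_*=\exp(-C^q\int_0^Tr^{-q\theta/2}dr)$. This constant is positive because $q\theta<2$. Shrinking the mollifier yields
$$v(\tau,0,s)\ge c_*\,(p_\tau*\nu)(0)>0\qquad(0<s<1).$$
This lower bound does not depend on $s$ or $\varepsilon$. For small $\varepsilon$ it exceeds the right side of (18). ∎

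**Proof of (a).** Take $N=1$. Choose a smooth $\psi\ge0$ on $\mathbb R$ whose zero set is $\mathcal C$, which tends to $\infty$ at infinity, and whose level sets are all Lebesgue-null. To construct it, put a sufficiently small multiple of a strictly unimodal bump on each bounded gap of $\mathcal C$. On each of the two unbounded gaps use a strictly monotone unbounded function that is flat at the endpoint. By Sard's theorem, after multiplying $\psi$ by a constant we may assume that $1/4$ is a regular value.

Put
$$\Theta(x',s)=\psi(x')+s^2-s,\qquad S=\{\Theta\le0\}.$$
The set $S$ is compact. Its boundary is smooth, because $\nabla\Theta\neq0$ on $\{\Theta=0\}$. The slice of $S$ at $s=0$ is $\mathcal C$, and each slice with $0<s<1$ contains a neighbourhood of $\mathcal C$.

The image under $\psi$ of Lebesgue measure on $\{\psi\le2\}$ is finite and has no atoms. So there are numbers $r_i\downarrow0$ in $(0,1]$ such that $|\{c\le\psi\le c+r_i\}|\le2^{-i}$ for all $c\le1/4$. Define
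$$g_0=\sum_{i\ge1}\big(1-\Theta^+/r_i\big)^+ .$$
This function is lower semicontinuous and equals $\infty$ on $S$. Off $S$ the sum is locally finite. So $g_0$ is continuous with values in $[0,\infty]$. For every $s$,
$$\int_{\mathbb R}g_0(x',s)\,1_{\{\Theta(x',s)>0\}}\,dx'\le1 .$$
This gives the integrability condition B2 of [P]. It also gives $g_0(\cdot,0)\in L^1$, because $\mathcal C$ is null. Condition D1 of [P] holds, and D2 is vacuous because $\lambda=0$. Lemma 5 finishes the proof. ∎

**Proof of (b).** Choose $\theta\in(\alpha,2/q)$ and $N>\theta$. Put
$$S=\{(x',s):\operatorname{dist}(x',\mathcal C)\le s\le1\},\qquad g_0=\big(\operatorname{dist}(\cdot,S)^{-\alpha}-1\big)^+ .$$
Then $g_0\ge c\operatorname{dist}(\cdot,S)^{-\alpha}$ near $S$, and each slice of $S$ with $0<s<1$ contains a neighbourhood of $\mathcal C$.

For $(y',s)\in S$ we have $\operatorname{dist}(x',\mathcal C)\le|x'-y'|+s$. Hence $\operatorname{dist}((x',0),S)\ge\frac12\operatorname{dist}(x',\mathcal C)$. By (17) and $\alpha<\theta$, it follows that $g_0(\cdot,0)\in L^1$. Lemma 5 applies. ∎
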